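\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

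\title{Global weak solutions to multiphase thick flows with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global existence theory for immiscible incompressible fluids with surface tension describes the interface by a varifold, which may carry more area than the boundary between the fluids. We remove this defect for thick fluids, whose rate of strain cannot exceed a threshold. In any dimension, for any number of fluids and for any initial partition of finite perimeter, we obtain a global weak solution in which the capillary force is that of the actual interface and the energy equality holds. Triple junctions, contact with the wall and insoluble surfactants are allowed. We also show that the excess area of the varifold solutions for power-law fluids tends to zero as the exponent tends to infinity. The proofs rely on a transport theorem for the area under velocity fields with bounded symmetric gradient.
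\end{abstract}

\maketitle

\section{Introduction}

The motion of two immiscible viscous fluids with surface tension is a classical free boundary problem. For regular data it has a strong solution during a short time (see Denisova \cite{Den} and Pr\"uss and Simonett \cite{PS}, or \cite{BKP} for a model with surfactant). Without surface tension, global weak solutions were obtained by Nouri and Poupaud \cite{NP}. With surface tension, the global theory for large data began with Plotnikov \cite{Plo}, for plane shear-thickening flows, and with Abels \cite{Abe}, for Newtonian and power-law fluids in two and three dimensions.

The solutions of \cite{Plo,Abe} are \emph{varifold solutions}. The energy bounds the area of the approximate interfaces, but these may oscillate or fold. The capillary force in the limit is then the first variation of a varifold which is not known to coincide with the interface. Abels showed that his solutions are weak solutions if they satisfy an energy equality, and left open the existence of \emph{weak solutions}, in which the force is computed on the interface itself. Fischer and Hensel \cite{FH} proved, in the Newtonian case, that there is no defect as long as a strong solution exists. More is known when the law of motion of the interface is changed, by adding a Mullins--Sekerka term \cite{AR} or the mean curvature \cite{LST}. We know of no global result for large data that excludes the defect when the interface is simply transported by the flow.

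Thick fluids are the limit case of shear-thickening fluids. They model suspensions which jam when the symmetric gradient $Du=\frac12(\nabla u+\nabla u^T)$ of the velocity reaches a threshold. For one fluid they were studied by De los Reyes and Stadler \cite{DS}, by Rodrigues \cite{Rod} and, recently, by Rodrigues and Santos \cite{RS} (see \cite{BBS} for compressible models). For two fluids, the closest result is due to Feireisl and Novotn\'y \cite{FN}. Their dissipation potentials may take the value $+\infty$, and so include thick fluids, but their interface is again a varifold.

Here we solve the existence problem for thick fluids. We consider $N$ fluids, with characteristic functions $\chi_i$, separated by an interface $\Gamma$ with unit normal $\nu$ and surface tension $\sigma$, and the system
\begin{equation}\label{system}
\left\{\begin{array}{l}
\partial_t(\rho u)+\dv\big(\rho u\otimes u-S(Du)-\lambda Du\big)+\nabla\pi
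=\rho f+\dv\big(\sigma(I-\nu\otimes\nu)\Hd|_\Gamma\big),\vspace{2mm}\\
\dv u=0,\qquad \partial_t\chi_i+\dv(\chi_iu)=0,\vspace{2mm}\\
|Du|\le G,\qquad\lambda\ge0,\qquad\lambda\,(|Du|-G)=0,
\end{array}\right.
\end{equation}
with the no-slip boundary condition. The density $\rho$ and the monotone viscous stress $S$ depend on the fluid, and $S$ may vanish. The threshold $G$ is a positive continuous function carried by the flow. We prove that \eqref{system} has a global weak solution, without varifolds or Young measures, which satisfies the energy equality. We also prove that the varifold solutions for power-law fluids converge, along subsequences, to solutions of this kind when the exponent tends to infinity, and that their excess area disappears.

The constraint makes the flow map bi-Lipschitz, but it does not prevent the interface from wrinkling (Remark~\ref{wrinkle}). To exclude wrinkles we compare the approximate solutions with their own limit $u$. We use a relative energy, as in the weak-strong uniqueness theorems of \cite{BDS,FH}, although $u$ is not a strong solution: $Du$ has no trace on $\Gamma$, and $\partial_tu$ is not known to be a function. So we smooth $u$ at a scale $\delta$ in space and, with the exponential kernel of \cite{Lio,Lan}, at a scale $h$ in time. This kernel almost preserves a constraint on the derivatives, and the $L^1$ bound of the penalisation absorbs the error. We take this argument from Miranda, Rodrigues and Santos \cite[Section~5]{MRS}.

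With a discontinuous density, our estimate of the inertial term requires $h\gg\delta^{3/2}$, while that of the capillary term requires $h\ll\delta$. In this range we prove a transport theorem for the area of the interface, which is the main new tool. Transport theorems for rough surfaces are known for Lipschitz velocities (see \cite{FS,BDR}), but a field with bounded $Du$ need not be Lipschitz. We differentiate instead a nonlocal perimeter of the type of \cite{BBM,Dav}. Its derivative involves only $Du$, through a stress of the form introduced by Irving and Kirkwood \cite{IK}. For a suitable kernel, this stress agrees with the mollified capillary stress, up to terms that do no work on solenoidal fields and an error that is small in $L^1$.

The bound on $Du$ is essential to the method, and so is the continuity of the threshold across the interface. We do not solve the problem of \cite{Abe} for unconstrained Newtonian fluids or for a fixed finite exponent, and we do not address uniqueness.

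Section~2 contains the assumptions and the statements, and Section~3 some particular models. In Section~4 we prove the transport theorem and construct the regularised velocity. The approximate solutions are studied in Section~5, and the passage to the limit is carried out in Section~6.

\section{Assumptions and main results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $T>0$ be arbitrary and set $Q_t=\Omega\times(0,t)$. Velocities and characteristic functions are extended by zero outside $\Omega$. Matrices carry the Euclidean norm, and $\Sy$ is the space of symmetric $d\times d$ matrices with zero trace. We write $\partial^*E$ for the reduced boundary and $\Per(E)$ for the perimeter in $\R^d$ of a set $E$, and we refer to \cite{AFP} for their properties.

\begin{cond}\label{H1}
The sets $E_1^0,\dots,E_N^0$ have finite perimeter and form a partition of $\Omega$. The densities $\varrho_1,\dots,\varrho_N$ are positive constants.
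\end{cond}

We denote by $\chi_i^0$ the characteristic function of $E_i^0$ and set
\[
\rho^0=\sum_i\varrho_i\chi_i^0,\qquad \Gamma_{ij}^0=\partial^*E_i^0\cap\partial^*E_j^0\quad(i<j),\qquad\Gamma^0=\bigcup_{i<j}\Gamma_{ij}^0.
\]
Both $E_i^0$ and $E_j^0$ have density $\frac12$ at the points of $\Gamma^0_{ij}$. Hence the sets $\Gamma_{ij}^0$ are disjoint and contained in $\Omega$.

\begin{cond}\label{H2}
The stresses $S_i:\Sy\to\Sy$ are continuous, have at most polynomial growth, and satisfy $S_i(0)=0$ and $(S_i(A)-S_i(A')):(A-A')\ge0$.
\end{cond}

\begin{cond}\label{H3}
Each surface tension $\sigma_{ij}$ is either a nonnegative constant or a positive function in $C^2(0,\infty)$ with $\sigma_{ij}'<0$. The initial concentration of surfactant is a Borel function $c_0:\Gamma^0\to(0,\infty)$, with $c_0$ and $1/c_0$ bounded.
\end{cond}

Let
\[
\X=\{v\in H^1_0(\Omega)^d:\dv v=0,\ Dv\in L^\infty\},\qquad [v]=\|Dv\|_{L^\infty(\Omega)}.
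\]

\begin{cond}\label{H4}
The threshold $g\in C(\overline\Omega)$ satisfies $0<g_*\le g\le g^*$. Moreover, $f\in L^2(Q_T)^d$, $u_0\in\X$ and $|Du_0|\le g$ a.e.
\end{cond}

Let $\Y$ be the closure in $C^1(\overline\Omega)^d$ of the solenoidal fields in $C_c^\infty(\Omega)^d$. Velocities and test functions will belong, respectively, to
\[
\UU=\{u\in L^2(0,T;H^1_0(\Omega)^d):\dv u=0,\ Du\in L^\infty(Q_T)\},\qquad\YY=H^1(0,T;\Y).
\]
For $v\in\X$ and $1<q<\infty$ we have
\begin{equation}\label{korn}
\|v\|_{W^{1,q}(\R^d)}+\|v\|_{C^{0,1/2}(\R^d)}\le C_q[v],\qquad |(v(x)-v(y))\cdot(x-y)|\le[v]\,|x-y|^2.
\end{equation}
The first bound follows from the inequalities of Korn and Morrey, and the second by mollifying and integrating along a segment. Therefore every $u\in\UU$ has a unique flow $X_t$, with $\partial_tX_t=u(X_t,t)$ and $X_0=\mathrm{id}$, and
\begin{equation}\label{bilip}
|X_t(y)-X_t(y')|\le\exp\Big(\Big|\int_s^t[u(\tau)]\,d\tau\Big|\Big)\,|X_s(y)-X_s(y')|,\qquad s,t\in[0,T].
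\end{equation}
Each $X_t$ is a bi-Lipschitz homeomorphism of $\R^d$, equal to the identity outside $\Omega$. It preserves volume, since it is the uniform limit of the flows of the mollifications of $u$.

We associate with $u$ the phases $E_i(t)=X_t(E_i^0)$, their characteristic functions $\chi_i$, and
\[
\rho=\sum_i\varrho_i\chi_i,\qquad S(A)=\sum_i\chi_iS_i(A),\qquad G(\cdot,t)=g\circ X_t^{-1},\qquad\Gamma(t)=X_t(\Gamma^0).
\]
By \cite{DL}, $\chi_i$ is the only bounded solution of $\partial_t\chi_i+\dv(\chi_iu)=0$ with initial value $\chi_i^0$. Transport equations are always understood in $\R^d\times(0,T)$.

Bi-Lipschitz maps preserve the finiteness of the perimeter and the points of density $0$ and $1$. By Federer's theorem, for every bounded set $E$ of finite perimeter,
\begin{equation}\label{bdry}
\partial^*X_t(E)=X_t(\partial^*E)\quad\text{up to an $\Hd$-null set}
\end{equation}
(see \cite[Theorems 3.16 and 3.61]{AFP}). Thus $X_t(\Gamma^0_{ij})$ is the actual interface $\partial^*E_i(t)\cap\partial^*E_j(t)$. On it we let $\nu$ be the outer normal of $E_i(t)$, and we write $\dv_\Gamma v=(I-\nu\otimes\nu):Dv$.

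Let $J(\cdot,t)$ be the tangential Jacobian of $X_t$ on $\Gamma^0$. By \eqref{bilip}, $J$ and $1/J$ are bounded and $J$ has a version which is uniformly Lipschitz in $t$. The surfactant moves with the interface, so that its concentration $c$ is given by $c\circ X_t=c_0/J$. We set $\sigma=\sigma_{ij}(c)$ on $X_t(\Gamma_{ij}^0)$ and
\[
\Psi(y,r)=\int_0^r\sigma_{ij}\big(c_0(y)/s\big)\,ds\ge0\qquad(y\in\Gamma^0_{ij},\ r>0).
\]
The surface energy and the capillary term are
\[
\PP(t)=\int_{\Gamma^0}\Psi(y,J(y,t))\,d\Hd,\qquad\TT(t;v)=\int_{\Gamma(t)}\sigma\dv_\Gamma v\,d\Hd.
\]
For constant surface tensions, $\PP(t)=\sum_{i<j}\sigma_{ij}\Hd(\partial^*E_i(t)\cap\partial^*E_j(t))$. We abbreviate $\int_0^t\TT(s;v(s))\,ds$ to $\int_0^t\TT(v)$, and we collect the inertial terms in
\begin{align*}
\II_t(\rho,u,u_0;v)&=\int_\Omega(\rho u\cdot v)(t)-\int_\Omega\rho^0u_0\cdot v(0)-\int_{Q_t}\rho\,\big(u\cdot\partial_tv+u\otimes u:Dv+f\cdot v\big),\\
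\KK_t(\rho,u,u_0)&=\frac12\int_\Omega(\rho|u|^2)(t)-\frac12\int_\Omega\rho^0|u_0|^2-\int_{Q_t}\rho f\cdot u.
\end{align*}

As in other problems with gradient constraints (see \cite{BB}), the multiplier $\lambda$ is a measure, and $Du$ has to be given a meaning $\lambda$-a.e. We use local averages. Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$, write $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$, and set
\begin{equation}\label{average}
u^\delta(t)=\frac1h\int_0^te^{(s-t)/h}\,\eta_\delta*u(s)\,ds,\qquad h=\delta^{5/4}.
\end{equation}

\begin{defi}\label{weak}
A weak solution of \eqref{system} is a pair $(u,\lambda)$ such that:

i) $u\in\UU\cap C(\overline Q_T)^d$, $u(0)=u_0$ and $|Du|\le G$ a.e. in $Q_T$;

ii) $\lambda$ is a finite nonnegative measure on $Q_T$ which vanishes on each set $\Omega\times\{t\}$, the averages $Du^\delta$ converge in $L^2(\lambda)$ to a limit $\overline{Du}$ as $\delta\to0$, and $|\overline{Du}|=G$ $\lambda$-a.e.;

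iii) for all $v\in\YY$ and all $t\in(0,T]$,
\begin{equation}\label{mom}
\II_t(\rho,u,u_0;v)+\int_{Q_t}S(Du):Dv+\int_{Q_t}\overline{Du}:Dv\,d\lambda+\int_0^t\TT(v)=0.
\end{equation}
\end{defi}

By ii), $\overline{Du}=Du$ a.e. for the absolutely continuous part of $\lambda$. Also, $\lambda$ vanishes on every open set where $|Du|\le G-\eps$ for some $\eps>0$. In such a set, \eqref{mom} is the usual weak formulation of the flow with surface tension.

\begin{thm}\label{existence}
Under Assumptions \ref{H1} to \ref{H4}, problem \eqref{system} has a weak solution which satisfies, for every $t\in(0,T]$, the energy equality
\begin{equation}\label{energy}
\KK_t(\rho,u,u_0)+\PP(t)-\PP(0)+\int_{Q_t}S(Du):Du+\int_{Q_t}G^2\,d\lambda=0.
\end{equation}
\end{thm}

\begin{rem}\label{wrinkle}
The constraint alone does not make the area continuous. In the plane, let $\varphi$ be a cut-off function equal to $1$ near a segment of the interface $\{x_2=0\}$. The fields $\nabla^\perp(n^{-2}\varphi\cos nx_1)$ have uniformly bounded gradients and tend uniformly to zero. Their flows take the segment to a graph $x_2=\pm\frac tn\sin nx_1$, whose length does not converge to that of the segment when $t>0$.
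\end{rem}

We turn to two power-law fluids, with stresses $\kappa_i|Du|^{p-2}Du$. We take
\begin{equation}\label{power}
N=2,\qquad\sigma_{12}=\sigma>0\text{ constant},\qquad\kappa_1,\kappa_2>0,\qquad S_1=S_2=0,\qquad g\equiv1.
\end{equation}

\begin{defi}\label{varifold}
A varifold solution with exponent $p\ge2$ consists of a solenoidal field $u\in L^\infty(0,T;L^2)\cap L^p(0,T;W_0^{1,p})$, a characteristic function $\chi\in C([0,T];L^1(\Omega))$ transported by $u$ with $\chi(0)=\chi_1^0$, a Young measure $Y_{x,t}$ on the symmetric matrices with barycentre $Du$, and a weakly-$*$ measurable family of finite nonnegative measures $V_t$ on $\Omega\times\partial B_1$, with the following property. Set $\rho=\varrho_1\chi+\varrho_2(1-\chi)$, $\kappa=\kappa_1\chi+\kappa_2(1-\chi)$,
\[
\Lambda=\kappa\int|A|^{p-2}A\,dY_{x,t}(A),\qquad e=\kappa\int|A|^p\,dY_{x,t}(A).
\]
Then, for $t=T$ and for a.e. $t\in(0,T)$, for all $\varphi\in C_c^1(\Omega)^d$ and $v\in\YY$,
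\begin{gather*}
\int a\cdot\varphi(x)\,dV_t(x,a)=\int_\Omega\chi(t)\dv\varphi,\\
\II_t(\rho,u,u_0;v)+\int_{Q_t}\Lambda:Dv+\sigma\int_0^t\!\!\int(I-a\otimes a):Dv\,dV_s\,ds=0,\\
\KK_t(\rho,u,u_0)+\sigma\|V_t\|+\int_{Q_t}e\le\sigma\Hd(\Gamma^0),
\end{gather*}
where $\|V_t\|$ is the total mass.
\end{defi}

These are the measure-valued varifold solutions of Abels \cite{Abe}, who constructed them for all times, with equal densities and $f=0$. For a sequence of global solutions, almost every $T$ is admissible in the definition. The excess area is $\|V_t\|-|\nabla\chi(t)|(\Omega)\ge0$.

\begin{thm}\label{limit}
Suppose that Assumptions \ref{H1} and \ref{H4} and conditions \eqref{power} hold. Let $(u_n,\chi^n,Y^n,V^n)$ be any varifold solutions with exponents $p_n\to\infty$. Then
\begin{equation}\label{nodefect}
\int_0^T\big(\|V^n_t\|-|\nabla\chi^n(t)|(\Omega)\big)\,dt\longrightarrow0.
\end{equation}
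Moreover, there is a weak solution $(u,\lambda)$ of \eqref{system}, satisfying \eqref{energy}, such that along a subsequence $u_n\to u$ in $L^2(Q_T)^d$, $\chi^n\to\chi_1$ in $C([0,T];L^1(\Omega))$ and $\|V_t^n\|\to\Hd(\Gamma(t))$ for a.e. $t$.
\end{thm}

Both results depend on the following version of the formula $\partial_tJ=J\dv_\Gamma u$. No equation is assumed for $u$.

\begin{thm}\label{transport}
Under Assumption \ref{H1}, for every $u\in\UU$, as $\delta\to0$,
\[
J\,(\dv_\Gamma u^\delta)\circ X_t\rightharpoonup\partial_tJ\quad\text{weakly-$*$ in }L^\infty\big(\Gamma^0\times(0,T)\big).
\]
\end{thm}

\section{Applications with particular $S$ and $\sigma$}

In this section $g$ is constant, $f=0$ and $\EE_0=\frac12\int_\Omega\rho^0|u_0|^2+\PP(0)$.

\subsection{Fluids that are Newtonian below the threshold}
Let $S_i(A)=2\mu_iA$, with $\mu_i\ge\mu_*>0$. Theorem \ref{existence} and the equality \eqref{energy} give the following statement.

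\begin{coro}
Let Assumptions \ref{H1} and \ref{H3} hold and let $u_0\in\X$. For each $g>[u_0]$ there is a global flow which solves the weak multiphase Navier--Stokes equations, with the surface tension of its actual interface, up to the additional stress $\lambda\overline{Du}$. The total variation of this stress is at most $\EE_0/g$, and the set $\{|Du|=g\}$ has measure at most $\EE_0/(2\mu_*g^2)$.\hfill$\square$
\end{coro}

By \eqref{bilip}, distances between particles change at most by the factor $e^{gt}$. In these flows, therefore, drops do not break, merge or reach the wall in finite time. Triple junctions move with the fluid, and contact lines on $\partial\Omega$ remain fixed.

\subsection{Fluids that are inviscid below the threshold}
Assumption \ref{H2} requires no coercivity, so some or all of the $S_i$ may vanish. If all of them do, the energy lost up to time $t$ is exactly $g^2\lambda(Q_t)$. This is the model reached in Theorem \ref{limit}, where the two fluids acquire the same threshold even if $\kappa_1\ne\kappa_2$.

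\subsection{Insoluble surfactants}
One may take $\sigma_{ij}(c)=\alpha_{ij}+\beta_{ij}e^{-c}$, with $\alpha_{ij},\beta_{ij}\ge0$. The relation $c\circ X_t=c_0/J$ expresses the conservation of a non-diffusing surfactant on every material part of the interface. The term $\TT$ then contains both the curvature force and the Marangoni force.

\section{Transport of the area and regularisation of the velocity}

\subsection{The area vector}
Let $X$ be a volume-preserving bi-Lipschitz homeomorphism of $\R^d$, equal to the identity outside $\Omega$. With $J$ and $\nu$ defined as in Section 2, we set $m[X]=J\,\nu\circ X$ on $\Gamma^0$. If $X$ is smooth, $m[X]=(\nabla X)^{-T}\nu^0$, where $\nu^0$ is the normal of $\Gamma^0$.

\begin{lemma}\label{weakcont}
If maps $X^n$ of this class are uniformly bi-Lipschitz and converge uniformly to $X$, then $m[X^n]\rightharpoonup m[X]$ weakly-$*$ in $L^\infty(\Gamma^0)^d$.
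\end{lemma}

\begin{proof}
The inverses also converge uniformly. Approximating $\chi_i^0$ in $L^1$ by continuous functions, we see that $\chi_i^n=\chi_i^0\circ(X^n)^{-1}\to\chi_i^0\circ X^{-1}$ in $L^1$. The perimeters are bounded, so the gradients converge weakly-$*$ as measures. Define $m_i^n$ on the whole of $\partial^*E_i^0$ in the same way as $m[X^n]$, using the outer normal of $X^n(E_i^0)$. For $\zeta\in C_c(\R^d)$, the area formula and \eqref{bdry} give
\[
\int_{\partial^*E_i^0}\zeta\,m_i^n\,d\Hd=-\int\zeta\circ(X^n)^{-1}\,d\nabla\chi_i^n.
\]
The right-hand side converges to the corresponding expression for $X$. Since the $m_i^n$ are uniformly bounded, they converge weakly-$*$. It remains to restrict them to $\Gamma_{ij}^0$, $j>i$.
\end{proof}

In particular, for the flow of $u\in\UU$, the function $m(t)=m[X_t]$ is weakly continuous in $L^2(\Gamma^0)^d$, and so it has a jointly measurable version. We omit the variable $y$ in $\Psi$, and write $\Psi'=\partial_r\Psi$ and $\hat a=a/|a|$. With
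\[
\Pi(a)=\Psi'(|a|)\,|a|\,(I-\hat a\otimes\hat a),
\]
the area formula gives
\begin{equation}\label{lagr}
\PP(t)=\int_{\Gamma^0}\Psi(|m(t)|)\,d\Hd,\qquad\TT(t;v)=\int_{\Gamma^0}\Pi(m(t)):Dv\circ X_t\,d\Hd.
\end{equation}

\begin{lemma}\label{algebra}
Let $\Phi(a,b)=\Psi(|a|)-\Psi(|b|)-\Psi'(|b|)\,\hat b\cdot(a-b)$ and $L\ge1$. There is $C$, independent of $y$, such that for $|a|,|b|\in[1/L,L]$,
\[
\Phi(a,b)\ge0,\qquad|\Pi(a)-\Pi(b)-\Pi'(b)(a-b)|\le C\,\Phi(a,b).
\]
\end{lemma}

\begin{proof}
We have
\[
\Phi(a,b)=\big(\Psi(|a|)-\Psi(|b|)-\Psi'(|b|)(|a|-|b|)\big)+\tfrac12\Psi'(|b|)\,|a|\,|\hat a-\hat b|^2.
\]
If $\sigma_{ij}'<0$, then $\Psi'$ and $\Psi''$ have positive lower bounds on $[1/L,L]$, and so $|a-b|^2\le C\Phi(a,b)$. This suffices, because $\Pi$ is bounded in $C^2$ near the annulus. If $\sigma_{ij}$ is constant, then $\Pi$ is positively homogeneous of degree one, and the remainder equals
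\[
\Pi(a)-\Pi'(\hat b)a=|a|\big(\Pi(\hat a)-\Pi(\hat b)-\Pi'(\hat b)(\hat a-\hat b)\big).
\]
Its norm is at most $C\sigma_{ij}|a|\,|\hat a-\hat b|^2$.
\end{proof}

\subsection{A nonlocal perimeter}
For a radial $\beta\in C_c^\infty(B_1)$, let $\bar\beta(r)=\int_{\R^{d-1}}\beta(z',r)\,dz'$. We need the classical fact that every even $\psi\in C_c^\infty(-1,1)$ is of this form. Indeed, the Fourier transform of $\psi$ is $F(\tau^2)$ with $F$ entire, and $|\operatorname{Im}\tau|\le|\operatorname{Im}\xi|$ whenever $\xi\in\mathbb C^d$ and $\tau^2=\xi\cdot\xi$. By the Paley--Wiener--Schwartz theorem, $F(\xi\cdot\xi)$ is the transform of a radial distribution $\beta$ with compact support in $B_1$. It is smooth, since the transform decays rapidly on $\R^d$, and $\bar\beta=\psi$ because their transforms agree.

Fix an even $\gamma\in C_c^\infty((-1,1)\setminus\{0\})$ with $\int\gamma=1$. The function $\gamma-\bar\eta$ is even and has zero integral, so it is the second derivative of an even function in $C_c^\infty(-1,1)$. We may therefore choose radial $k,\beta\in C_c^\infty(B_1)$ such that
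\begin{equation}\label{kernels}
\bar k(r)=-r\,\big(\gamma(r)/r\big)'\quad(r>0),\qquad\bar\beta''=\gamma-\bar\eta.
\end{equation}
The sign of $k$ plays no role.

Let $E$ be a set of locally finite perimeter, with characteristic function $\chi$, outer normal $\nu$ and $\mu=\Hd|_{\partial^*E}$. Define
\begin{align*}
P_\delta(E)&=\frac1{2\delta^{d+1}}\iint k\Big(\frac{x-y}\delta\Big)|\chi(x)-\chi(y)|\,dx\,dy\qquad(E\text{ bounded}),\\
\Sigma_\delta[E](x)&=\frac1{2\delta}\int\!\!\int_0^1\nabla k(z)\otimes z\ \big|\chi(x+(1-s)\delta z)-\chi(x-s\delta z)\big|\,ds\,dz,\\
R_\delta[E]&=\operatorname{dev}\big(\Sigma_\delta[E]+\eta_\delta*(\nu\otimes\nu\,\mu)+\delta^2\nabla^2(\beta_\delta*\mu)\big),
\end{align*}
where $\operatorname{dev}$ is the trace-free part and $\beta_\delta=\delta^{-d}\beta(\cdot/\delta)$. These matrices are symmetric, since $k$ is radial. The translation estimate for $BV$ functions and the definition of $\Sigma_\delta$ give
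\begin{equation}\label{Sigma}
\|\Sigma_\delta[E]\|_{L^1}+\|R_\delta[E]\|_{L^1}\le C\Per(E),\qquad\|\Sigma_\delta[E]-\Sigma_\delta[E']\|_{L^1}\le\frac C\delta\,|E\triangle E'|.
\end{equation}
If $v\in\X$, then $Dv$ has zero trace and $\int\nabla^2\varphi:Dv=0$ for all smooth $\varphi$. Consequently,
\begin{equation}\label{work}
\int\Sigma_\delta[E]:Dv-\int_{\partial^*E}\dv_\Gamma(\eta_\delta*v)\,d\Hd=\int R_\delta[E]:Dv,
\end{equation}
where $\dv_\Gamma$ refers to the normal of $\partial^*E$.

\begin{lemma}\label{nonlocal}
If $E$ is bounded and has finite perimeter, then $P_\delta(E)\to\Per(E)$ and $\|R_\delta[E]\|_{L^1(\R^d)}\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
For each $z$, the quotient $\delta^{-1}\|\chi(\cdot+\delta z)-\chi\|_{L^1}$ is at most $\int|z\cdot\nu|\,d\mu$, and it converges to this number by lower semicontinuity. The first assertion follows, since for every unit vector $\nu$,
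\[
\frac12\int k(z)\,|z\cdot\nu|\,dz=\int_0^\infty r\bar k(r)\,dr=2\int_0^\infty\gamma=1.
\]

Next we show that $R_1[H]=0$ for a half-space $H=\{x\cdot\nu<0\}$. Let $r=x\cdot\nu\neq0$. The integral in $s$ in the definition of $\Sigma_1[H](x)$ equals $\phi(z\cdot\nu)$, where $\phi(\zeta)=(1-|r|/|\zeta|)^+$. We integrate by parts in $z$. The component of $z$ orthogonal to $\nu$ gives no contribution, by symmetry, and so
\[
\Sigma_1[H](x)=-\Big(\frac12\int\bar k\phi\Big)I-\Big(\frac12\int\bar k(\zeta)\,\zeta\phi'(\zeta)\,d\zeta\Big)\nu\otimes\nu.
\]
By \eqref{kernels}, the last coefficient is $|r|\int_{|r|}^\infty\bar k(\zeta)\zeta^{-1}d\zeta=\gamma(r)$. The other two terms in $R_1[H]$ are $\bar\eta(r)\,\nu\otimes\nu$ and $\bar\beta''(r)\,\nu\otimes\nu$. Since $-\gamma+\bar\eta+\bar\beta''=0$, we get $R_1[H]=0$.

For the given set $E$, the local translation estimate gives $\int_{B_\delta(y)}|R_\delta[E]|\le C\mu(B_{2\delta}(y))$ for all $y$. Hence
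\[
\theta_\delta(y)=\frac1{\mu(B_{2\delta}(y))}\int_{B_\delta(y)}|R_\delta[E]|\le C,
\]
where the quotient is zero if its denominator vanishes. By Fubini's theorem,
\begin{equation}\label{fubini}
\|R_\delta[E]\|_{L^1}=\frac1{|B_\delta|}\int\theta_\delta(y)\,\mu(B_{2\delta}(y))\,dy=\frac1{|B_1|}\int\!\!\int_{B_2}\theta_\delta(x+\delta z)\,dz\,d\mu(x).
\end{equation}
Fix $x\in\partial^*E$ and $|z|<2$, and let $E_\delta=(E-x)/\delta$, with perimeter measure $\mu_\delta$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, $E_\delta$ converges locally in measure to the half-space $H$ with normal $\nu(x)$, and $\mu_\delta\rightharpoonup\Hd|_{\partial H}$ locally. By the definition of $\partial^*E$, $x$ is a Lebesgue point of $\nu$ for $\mu$. So the measures $\nu\otimes\nu\,\mu_\delta$ also converge to the corresponding measure for $H$. It follows that $R_1[E_\delta]\to R_1[H]=0$ in $L^1_{\rm loc}$. Moreover, $\liminf\mu_\delta(B_2(z))\ge\Hd(\partial H\cap B_2(z))>0$. By scaling,
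\[
\theta_\delta(x+\delta z)=\frac1{\mu_\delta(B_2(z))}\int_{B_1(z)}|R_1[E_\delta]|\longrightarrow0,
\]
and we conclude by dominated convergence in \eqref{fubini}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transport}]
{\bf Step 1:} The perimeter of one set.

Let $E^0\subset\Omega$ have finite perimeter and set $E(t)=X_t(E^0)$. By \eqref{bilip} and \eqref{bdry}, $\Per(E(t))\le C$. For smooth $\varphi$, the Gauss--Green formula gives
\[
\frac d{dt}\int_{E(t)}\varphi=\int_{E(t)}u\cdot\nabla\varphi=\int_{\partial^*E(t)}\varphi\,u\cdot\nu\,d\Hd.
\]
As $u$ is bounded, this implies
\begin{equation}\label{liptime}
|E(t)\triangle E(s)|\le C|t-s|.
\end{equation}
Let $p_\delta(t)=P_\delta(E(t))$. Changing both variables by $X_t$, we see that $p_\delta$ is Lipschitz and that, for a.e. $t$,
\[
p_\delta'(t)=\frac1{2\delta^{d+2}}\iint\nabla k\Big(\frac{x-y}\delta\Big)\cdot\big(u(x,t)-u(y,t)\big)\,|\chi_{E(t)}(x)-\chi_{E(t)}(y)|\,dx\,dy.
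\]
Write $x=y+\delta z$ and $u(x)-u(y)=\delta\int_0^1\nabla u(y+s\delta z)z\,ds$, and take $y+s\delta z$ as a new variable. We obtain
\[
p_\delta'(t)=\int\Sigma_\delta[E(t)]:Du(t),\qquad|p_\delta'(t)|\le C.
\]
Set $r_\delta(t)=\|R_\delta[E(t)]\|_{L^1}$. From \eqref{work}, \eqref{Sigma} and \eqref{liptime}, for all $t$ and a.e. $s$,
\[
\Big|\int_{\partial^*E(t)}\dv_\Gamma\big(\eta_\delta*u(s)\big)\,d\Hd-p_\delta'(s)\Big|\le Cr_\delta(t)+C\,\frac{|t-s|}\delta.
\]
Multiply by $h^{-1}e^{(s-t)/h}$ and integrate over $0<s<t<\tau$. This yields
\[
\Big|\int_0^\tau\!\!\int_{\partial^*E(t)}\dv_\Gamma u^\delta\,d\Hd dt-\int_0^\tau\big(1-e^{(s-\tau)/h}\big)p_\delta'(s)\,ds\Big|\le C\int_0^Tr_\delta+C\,\frac h\delta.
\]
The second integral on the left is $p_\delta(\tau)-p_\delta(0)+O(h)$. Since $h/\delta\to0$, Lemma \ref{nonlocal} and dominated convergence give, for every $\tau\in(0,T]$,
\begin{equation}\label{chain}
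\int_0^\tau\!\!\int_{\partial^*E(t)}\dv_\Gamma u^\delta\,d\Hd dt\longrightarrow\Per(E(\tau))-\Per(E^0).
\end{equation}

{\bf Step 2:} Localisation.

If $A$ and $B$ are disjoint sets of finite perimeter, their densities add. Hence $\partial^*(A\cup B)=\partial^*A\triangle\partial^*B$ up to an $\Hd$-null set, with the same tangent planes a.e. Adding \eqref{chain} for $A$ and for $B$ and subtracting it for $A\cup B$, we obtain the same formula for the common boundary $\partial^*A\cap\partial^*B$.

Take $A=E_i^0\cap U$ and $B=E_j^0$, where $U$ is an open cube with $\Hd(\partial U\cap\Gamma^0)=0$. At a point of their common boundary both $E_i^0$ and $E_j^0$ have density $\frac12$. So this boundary is $\Gamma^0_{ij}\cap U$, up to a null set. By \eqref{bdry} and the area formula,
\[
\int_0^\tau\!\!\int_{\Gamma_{ij}^0\cap U}J\,(\dv_\Gamma u^\delta)\circ X_t\longrightarrow\int_{\Gamma_{ij}^0\cap U}\big(J(\tau)-1\big)=\int_0^\tau\!\!\int_{\Gamma_{ij}^0\cap U}\partial_tJ.
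\]
The integrands on the left are uniformly bounded. The characteristic functions of the sets $(\Gamma_{ij}^0\cap U)\times(0,\tau)$ span a dense subspace of $L^1(\Gamma^0\times(0,T))$, and the theorem follows.
\end{proof}

\subsection{Admissible test functions}
The field $u^\delta$ does not vanish on $\partial\Omega$, so we modify the smoothing in space.

\begin{lemma}\label{space}
For small $\delta>0$ there are compact sets $K_\delta\subset\Omega$, which exhaust $\Omega$ as $\delta\to0$, and linear maps $M_\delta:\X\to\Y$, continuous for the $L^2$ norm on $\X$, such that
\begin{align*}
\|M_\delta v-v\|_{L^2}&\le\delta^{3/4}[v],\\
|DM_\delta v(x)|&\le\|Dv\|_{L^\infty(B_{\sqrt\delta}(x))}+\delta^{1/4}[v]&&\text{for }x\in\overline\Omega,\\
|DM_\delta v-\eta_\delta*Dv|&\le\delta^{1/4}[v]&&\text{on }K_\delta.
\end{align*}
\end{lemma}

\begin{proof}
Fix a compact $K\subset\Omega$. Since $\Omega$ is Lipschitz, we can choose nonnegative $\vartheta_0,\dots,\vartheta_l\in C_c^\infty(\R^d)$ and vectors $\xi_0=0,\xi_1,\dots,\xi_l$ with the following properties. The $\vartheta_j$ have sum $1$ on $\overline\Omega$, and $\vartheta_0\in C_c^\infty(\Omega)$ equals $1$ on $K$. For small $\delta$, the ball $B_\delta(x+\delta\xi_j)$ does not meet $\Omega$ if $x\in\operatorname{supp}\vartheta_j$ and $\operatorname{dist}(x,\R^d\setminus\Omega)\le\delta$. Set
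\[
v_j=(\eta_\delta*v)(\cdot+\delta\xi_j),\qquad\tilde v=\sum_j\vartheta_jv_j\in C_c^\infty(\Omega)^d.
\]
Let $q=2d$. By \eqref{korn},
\[
\|v_j-v\|_{L^q}\le C\delta[v],\qquad\|v_j-v\|_{L^\infty}\le C\delta^{1/2}[v],\qquad\|v_j-v\|_{W^{1,q}}\le C[v].
\]
In $\Omega$ we have $\sum_j\nabla\vartheta_j=0$, and hence
\[
\Big|D\tilde v-\sum_j\vartheta_jDv_j\Big|\le C\delta^{1/2}[v],\qquad\varphi:=\dv\tilde v=\sum_j\nabla\vartheta_j\cdot(v_j-v).
\]
Bogovski\u\i's operator $\mathcal B$ is linear and maps the functions of $C_c^\infty(\Omega)$ with zero mean into $C_c^\infty(\Omega)^d$. It satisfies $\dv\mathcal B\varphi=\varphi$ and $\|\mathcal B\varphi\|_{W^{r+1,q}}\le C\|\varphi\|_{W^{r,q}}$ for $r=0,1$ (see \cite[Section III.3]{Gal}). Thus $\|\mathcal B\varphi\|_{W^{1,q}}\le C\delta[v]$ and, by the Gagliardo--Nirenberg inequality,
\[
\|\nabla\mathcal B\varphi\|_{L^\infty}\le C\|\nabla\mathcal B\varphi\|_{L^q}^{1/2}\|\nabla^2\mathcal B\varphi\|_{L^q}^{1/2}\le C\delta^{1/2}[v].
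\]
The map $M_\delta v=\tilde v-\mathcal B\varphi$ has the required properties, with $K$ in place of $K_\delta$, for $\delta\le\delta(K)$. It remains to let $K$ increase to $\Omega$ slowly enough as $\delta\to0$.
\end{proof}

From now on, $\omega(\delta)$ denotes nonnegative quantities which tend to zero with $\delta$ and do not depend on $t$ or on the index $n$ used below. We also set
\[
\NN_t(\rho,u;v)=\int_{Q_t}\rho\,\big(\partial_tv+(v\cdot\nabla)v-f\big)\cdot(v-u).
\]

\begin{lemma}\label{reg}
Let $u\in\UU$ satisfy $|Du|\le G$. Let $w_\delta\in\YY$ be the solution of
\[
h\,\partial_tw_\delta+w_\delta=M_\delta u,\qquad w_\delta(0)=M_\delta u_0,\qquad h=\delta^{5/4}.
\]
Then, as $\delta\to0$:

i) $|Dw_\delta|\le G+\omega(\delta)$ on $\overline Q_T$;

ii) $Dw_\delta-Du^\delta\to0$ at every point of $Q_T$, $w_\delta\to u$ in $L^q(0,T;W_0^{1,q})$ for all $q<\infty$, and $w_\delta(0)\to u_0$ in $L^2$;

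iii) $\NN_t(\rho,u;w_\delta)\le\omega(\delta)$;

iv) $\big|\int_0^t\TT(w_\delta)-\PP(t)+\PP(0)\big|\le\omega(\delta)$.
\end{lemma}

\begin{proof}
We have
\[
w_\delta(t)=e^{-t/h}M_\delta u_0+\frac1h\int_0^te^{(s-t)/h}M_\delta u(s)\,ds.
\]
This is an average in which the times $s<t-\sqrt h$ have total weight at most $e^{-1/\sqrt h}$. Since $G$ is uniformly continuous and $|Du_0|\le G(\cdot,0)$, Lemma \ref{space} gives i). It also gives the first and the last assertions of ii). The second follows from Korn's inequality, because $Du^\delta\to Du$ in $L^q(Q_T)$.

For iii), the equation of $w_\delta$ gives the pointwise inequality
\[
\partial_tw_\delta\cdot(w_\delta-u)=\frac1h\Big((M_\delta u-u)\cdot(w_\delta-u)-|w_\delta-u|^2\Big)\le\frac1{4h}|M_\delta u-u|^2.
\]
Its integral with the weight $\rho$ is at most $C\delta^{3/2}/h=C\delta^{1/4}$. The other terms of $\NN_t$ tend to zero by ii), uniformly in $t$.

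Finally, since $\Gamma(s)\subset\Omega$, ii) and Theorem \ref{transport} give
\[
\int_0^t\TT(w_\delta)=\int_0^t\!\!\int_{\Gamma^0}\Psi'(J)\,J\,(\dv_\Gamma w_\delta)\circ X_s\longrightarrow\int_0^t\!\!\int_{\Gamma^0}\Psi'(J)\,\partial_sJ=\PP(t)-\PP(0).
\]
These functions of $t$ are uniformly Lipschitz, so the convergence is uniform.
\end{proof}

\section{The approximated problem}

Fix increasing finite-dimensional spaces $\Y_n$ of solenoidal fields in $C_c^\infty(\Omega)^d$, whose union is dense in $\Y$. The following notion allows us to treat Theorems \ref{existence} and \ref{limit} together.

\begin{defi}\label{approx}
Let $u\in\UU$ satisfy $|Du|\le G$. An approximation of $u$ is a sequence $(u_n,u_{0n},\chi_i^n,\Lambda_n,e_n,\PP_n,\TT_n)$, together with a set $\Theta\subset(0,T]$ of full measure containing $T$, with the properties below. Here $\rho_n=\sum_i\varrho_i\chi_i^n$ and $S^n=\sum_i\chi_i^nS_i$.

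{\rm(A1)} The fields $u_n$ are solenoidal and $\|u_n(t)\|_{L^2}\le C$ for $t\in\Theta$. For each $q\in(1,\infty)$, after discarding finitely many terms, $u_n\rightharpoonup u$ in $L^q(0,T;W_0^{1,q})$. Also $u_{0n}\to u_0$ in $L^2$. The $\chi_i^n$ are the characteristic functions of a partition of $\Omega$, are transported by $u_n$ from $\chi_i^0$, and converge to $\chi_i$ in $C([0,T];L^1(\Omega))$.

{\rm(A2)} The symmetric matrices $\Lambda_n$ and the functions $e_n$ are bounded in $L^1(Q_T)$, and $(G|\Lambda_n|-e_n)^+\to0$ in $L^1(Q_T)$.

{\rm(A3)} For $t\in\Theta$ and $v\in H^1(0,T;\Y_n)$,
\begin{gather}
\II_t(\rho_n,u_n,u_{0n};v)+\int_{Q_t}\big(S^n(Du_n)+\Lambda_n\big):Dv+\int_0^t\TT_n(v)=0,\label{momn}\\
\KK_t(\rho_n,u_n,u_{0n})+\PP_n(t)-\PP(0)+\int_{Q_t}\big(S^n(Du_n):Du_n+e_n\big)\le0.\label{enn}
\end{gather}

{\rm(A4)} The numbers $\PP_n(t)$ and the linear forms $\TT_n(t;\cdot)$ on $\Y$ are measurable in $t$. For $t\in\Theta$ and $v\in\Y$ they satisfy $0\le\PP_n(t)\le C$, $|\TT_n(t;v)|\le C[v]$ and, with $\DD_n=\PP_n-\PP$,
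\[
\liminf_n\DD_n(t)\ge0,\qquad\limsup_n|\TT_n(t;v)-\TT(t;v)|\le C[v]\,\limsup_n\DD_n(t).
\]
\end{defi}

\begin{prop}\label{galerkin}
Under Assumptions \ref{H1} to \ref{H4}, there is $u\in\UU$, with $|Du|\le G$, which has an approximation.
\end{prop}

\begin{proof}
{\bf Step 1:} The penalised Galerkin system.

As in \cite{Rod}, we penalise the constraint with a large power. Since $\Y_n$ has finite dimension, we can choose $p_n\ge n+2$ such that
\begin{equation}\label{pn}
[v]\le2\|Dv\|_{L^{p_n}(\Omega)}\qquad\text{for all }v\in\Y_n.
\end{equation}
Let $u_{0n}$ be the $L^2$ projection of $u_0$ on $\Y_n$. By Lemma \ref{space}, $u_{0n}\to u_0$ in $L^2$. We seek $u_n\in H^1(0,T;\Y_n)$, with $u_n(0)=u_{0n}$, such that for all $v\in\Y_n$ and a.e. $t$,
\begin{equation}\label{gal}
\int_\Omega\rho_n\big(\partial_tu_n+(u_n\cdot\nabla)u_n-f\big)\cdot v+\int_\Omega\big(S^n(Du_n)+\Lambda_n\big):Dv+\TT_n(t;v)=0.
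\end{equation}
Here $X^n,\chi_i^n,G_n,m_n,\PP_n,\TT_n$ are associated with $u_n$ as in Sections 2 and 4, and
\[
\Lambda_n=G_n^{-p_n}|Du_n|^{p_n-2}Du_n,\qquad e_n=\Lambda_n:Du_n=\big(|Du_n|/G_n\big)^{p_n}.
\]
Since $\rho_n$ is transported by $u_n$, \eqref{gal} implies \eqref{momn}. From $\partial_tm_n=-(\nabla u_n\circ X^n_t)^Tm_n$ and \eqref{lagr} we get $\PP_n'(t)=\TT_n(t;u_n(t))$. So the choice $v=u_n(t)$ gives \eqref{enn}, with equality. By Gronwall's lemma, on any interval $[0,t]$ of existence,
\begin{equation}\label{apriori}
\|u_n(t)\|_{L^2}^2+\int_{Q_t}e_n\le C_0,
\end{equation}
with $C_0$ independent of $n$ and $t$.

The mass matrix in \eqref{gal} is uniformly positive definite. Hence the system has the form $\partial_tu_n=\mathcal F[u_n]$, where $\mathcal F[z](t)$ depends only on the restriction of $z$ to $[0,t]$. The flow of $z\in C([0,T];\Y_n)$ depends continuously on $z$ in $C([0,T];C^1)$, and its phases do so in $C([0,T];L^1)$. Therefore $\mathcal F:C([0,T];\Y_n)\to L^2(0,T;\Y_n)$ is continuous and bounded on bounded sets.

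Let $\mathcal R$ be the radial retraction of $\Y_n$ onto the $L^2$ ball of radius $\sqrt{C_0}+1$. The map $z\mapsto u_{0n}+\int_0^t\mathcal F[\mathcal Rz]$ is continuous on $C([0,T];\Y_n)$ and has a relatively compact range. By Schauder's theorem it has a fixed point. This solves \eqref{gal} as long as it stays in the ball, and by \eqref{apriori} it never reaches the boundary of the ball. So \eqref{gal} has a solution on $[0,T]$, and (A3) holds with $\Theta=(0,T]$.

{\bf Step 2:} Convergence of the flows.

By \eqref{pn} and \eqref{apriori}, the norm of $[u_n(\cdot)]$ in $L^{p_n}(0,T)$ is at most $2g^*C_0^{1/p_n}$. By \eqref{korn} and \eqref{bilip}, the maps $X_t^n$ are uniformly bi-Lipschitz and equicontinuous in $t$. Along a subsequence, $u_n\rightharpoonup u$ as in (A1), and $X_t^n\to X_t$ uniformly in $(y,t)$, together with the inverses. Then $G_n\to G=g\circ X_t^{-1}$ uniformly, and $\chi_i^n\to\chi_i^0\circ X_t^{-1}$ in $C([0,T];L^1)$.

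H\"older's inequality and \eqref{apriori} give $\|Du/G\|_{L^q(Q_T)}\le|Q_T|^{1/q}$ for all $q<\infty$. So $|Du|\le G$ and $u\in\UU$. Moreover,
\[
\Big|X_t^n(y)-y-\int_0^tu_n(X_s(y),s)\,ds\Big|\le C\|X^n-X\|_{L^\infty}^{1/2}\int_0^T[u_n(s)]\,ds\longrightarrow0.
\]
The integral on the left is a continuous linear function of $u_n\in L^q(0,T;W_0^{1,q})$ when $q>d$. Hence $X$ is the flow of $u$, and (A1) holds. The inequality $r^{p-1}\le r^p+1/p$, for $r\ge0$, gives $G_n|\Lambda_n|\le e_n+1/p_n$, and (A2) follows.

{\bf Step 3:} The surface terms.

The functions $|m_n|$ and $|m|$ take values in a fixed interval $[1/L,L]$, which gives the bounds in (A4). Fix $t$ and $v\in\Y$. By Lemma \ref{weakcont}, $m_n(t)\rightharpoonup m(t)$, and $Dv\circ X_t^n\to Dv\circ X_t$ uniformly. From \eqref{lagr} we obtain
\begin{align*}
\DD_n(t)&=\int_{\Gamma^0}\Phi(m_n,m)\,d\Hd+o(1),\\
\TT_n(t;v)-\TT(t;v)&=\int_{\Gamma^0}\big(\Pi(m_n)-\Pi(m)-\Pi'(m)(m_n-m)\big):Dv\circ X_t\,d\Hd+o(1).
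\end{align*}
Now (A4) follows from Lemma \ref{algebra}.
\end{proof}

\begin{prop}\label{varapprox}
In the setting of Theorem \ref{limit}, let $\chi_1^n=\chi^n$, $\chi_2^n=1-\chi^n$ and $u_{0n}=u_0$. Let $\Lambda_n$ and $e_n$ be as in Definition \ref{varifold}, and
\[
\PP_n(t)=\sigma\|V_t^n\|,\qquad\TT_n(t;v)=\sigma\int(I-a\otimes a):Dv\,dV_t^n.
\]
Then a subsequence is an approximation of some $u\in\UU$ with $|Du|\le1$.
\end{prop}

\begin{proof}
Let $\Theta$ be the set of times at which the relations of Definition \ref{varifold} hold for all $n$. Then (A3) holds. The energy inequality bounds $\|u_n(t)\|_{L^2}$, $\|V_t^n\|$ and $\|e_n\|_{L^1}$. Since $|\Lambda_n|\le e_n+C/p_n$, we have (A2).

By Jensen's inequality, $|Du_n|^{p_n}\le Ce_n$. So a subsequence of $u_n$ converges as in (A1) to some $u$ with $|Du|\le1$. The functions $\chi^n$ are bounded in $L^\infty(0,T;BV(\Omega)\cap L^\infty(\Omega))$, and $\partial_t\chi^n$ is bounded in $L^\infty(0,T;H^{-1}(\Omega))$. By the Aubin--Lions--Simon lemma, a subsequence converges in $C([0,T];L^2(\Omega))$. Its limit is transported by $u$, and so it equals $\chi_1$. This proves (A1).

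Fix $t\in\Theta$ and $v\in\Y$. Every subsequence of $V_t^n$ has a further subsequence converging weakly-$*$ to a measure $V$ on $\overline\Omega\times\partial B_1$, and it suffices to check (A4) along the latter. Disintegrate $V=\alpha\otimes V_x$, with probability measures $V_x$, and write $\int a\,dV_x(a)=r(x)b(x)$, with $|b|=1$ and $0\le r\le1$. The first relation of Definition \ref{varifold} gives $rb\,\alpha=\nu\,\Hd|_{\Gamma(t)}$ in $\Omega$. Therefore
\[
\lim\DD_n(t)=\sigma\alpha(\overline\Omega)-\sigma\int_\Omega r\,d\alpha\ge\sigma\int_\Omega(1-r)\,d\alpha\ge0.
\]
For unit vectors, Lemma \ref{algebra} reads $|\Pi(a)-\Pi'(b)a|\le C\sigma(1-a\cdot b)$, because $\Pi'(b)b=\Pi(b)$. Integrating in $a$, we get
\[
\Big|\int\Pi(a)\,dV_x(a)-r\,\Pi(b)\Big|\le C\sigma(1-r).
\]
Since $Dv=0$ on $\partial\Omega$ and $\int_\Omega r\,\Pi(b):Dv\,d\alpha=\TT(t;v)$, integration with respect to $\alpha$ gives (A4).
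\end{proof}

\section{Weak solutions of the multiphase problem}

\begin{prop}\label{main}
Let Assumptions \ref{H1} to \ref{H4} hold, and let $u\in\UU$, with $|Du|\le G$, have an approximation. Then there is $\lambda$ such that $(u,\lambda)$ is a weak solution satisfying \eqref{energy}. Moreover, $u_n(t)\to u(t)$ in $L^2$ and $\PP_n(t)\to\PP(t)$ for all $t\in\Theta$.
\end{prop}

\begin{proof}
We begin with two observations. First, the left-hand side of \eqref{momn} is a linear form on $\YY$, bounded uniformly for large $n$ and $t\in\Theta$. The union of the spaces $H^1(0,T;\Y_n)$ is dense in $\YY$. Hence \eqref{momn} holds for each $v\in\YY$, up to an error $o(1)$ as $n\to\infty$.

Second, testing the transport equation of $\rho$ with $\frac12|v|^2$, where $v\in\YY$, we obtain the identity
\begin{multline}\label{relative}
\KK_t(\rho,u,u_0)-\II_t(\rho,u,u_0;v)=\frac12\int_\Omega\big(\rho|u-v|^2\big)(t)-\frac12\int_\Omega\rho^0|u_0-v(0)|^2\\
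+\int_{Q_t}\rho\,(u-v)\otimes(u-v):Dv-\NN_t(\rho,u;v).
\end{multline}
The same identity holds for $(\rho_n,u_n,u_{0n})$.

{\bf Step 1:} The relative energy estimate.

Let $w=w_\delta$ be given by Lemma \ref{reg}, with $\delta$ small, so that $|Dw|\le g^*+1$. Set
\begin{gather*}
\EE_n(t)=\frac12\int_\Omega\big(\rho_n|u_n-w|^2\big)(t),\qquad L_n(t)=\int_{Q_t}\big(G|\Lambda_n|-\Lambda_n:Dw\big),\\
A_n(t)=\int_{Q_t}\big(S^n(Du_n)-S^n(Dw)\big):D(u_n-w).
\end{gather*}
By monotonicity, $A_n\ge0$. By Lemma \ref{reg} i) and the $L^1$ bound of $\Lambda_n$, we have $L_n\ge-\omega(\delta)$. Subtract \eqref{momn}, with $v=w$, from \eqref{enn}, and use \eqref{relative} and (A2). For $t\in\Theta$ we get
\begin{align*}
(\EE_n+\DD_n+A_n+L_n)(t)\le{}&\frac12\int_\Omega\rho^0|u_{0n}-w(0)|^2+\NN_t(\rho_n,u_n;w)+\int_{Q_t}S^n(Dw):D(w-u_n)\\
&+\Big(\int_0^t\TT(w)-\PP(t)+\PP(0)\Big)\\
&+C\int_0^t\EE_n+\int_0^t\big(\TT_n(w)-\TT(w)\big)+o(1),
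\end{align*}
with $C$ independent of $\delta$. By (A1), the first three terms on the right converge to the same expressions without the index $n$. By Lemma \ref{reg}, these limits and the fourth term are at most $\omega(\delta)$.

Let $y_\delta(t)=\limsup_n(\EE_n+\DD_n)(t)$. This function is bounded and measurable on $\Theta$. Since $\EE_n\ge0$ and $\liminf\DD_n\ge0$, it dominates both $\limsup\EE_n$ and $\limsup\DD_n$. Applying Fatou's lemma to the two bounded integrands of the last line, and using (A4), we find
\[
\limsup_n\,(\EE_n+\DD_n+A_n+L_n)(t)\le\omega(\delta)+C\int_0^ty_\delta.
\]
In particular $y_\delta(t)\le\omega(\delta)+C\int_0^ty_\delta$. Gronwall's lemma and the lower bounds of the four terms now give
\begin{equation}\label{key}
y_\delta(t)\le\omega(\delta)\quad(t\in\Theta),\qquad\limsup_nA_n(T)\le\omega(\delta),\qquad\limsup_nL_n(T)\le\omega(\delta).
\end{equation}

{\bf Step 2:} The interface and the velocity.

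The excess $\DD_n$ does not depend on $\delta$. So \eqref{key} gives $\DD_n(t)\to0$ on $\Theta$. By (A4) and dominated convergence,
\begin{equation}\label{cap}
\int_0^T\TT_n(v)\longrightarrow\int_0^T\TT(v)\qquad\text{for all }v\in\YY.
\end{equation}
Also, $\limsup_n\|u_n(t)-w_\delta(t)\|_{L^2}\le\omega(\delta)$ on $\Theta$. It follows that $\|w_\delta(t)-w_{\delta'}(t)\|_{L^2}\le\omega(\delta)+\omega(\delta')$ on $\Theta$, and then on $[0,T]$ by continuity. Thus $w_\delta$ converges in $C([0,T];L^2)$ to a representative of $u$, and $u(0)=u_0$. By \eqref{korn}, the convergence is uniform on $\overline Q_T$, so $u$ is continuous. Finally, $u_n(t)\to u(t)$ in $L^2$ for $t\in\Theta$, and hence $u_n\to u$ in $L^2(Q_T)^d$.

{\bf Step 3:} The viscous stress.

By (A1) and the growth of the $S_i$, along a subsequence $S^n(Du_n)\rightharpoonup\overline S$ in $L^2(Q_T;\Sy)$. The second bound in \eqref{key} gives
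\[
\limsup_n\int_{Q_T}S^n(Du_n):Du_n\le\int_{Q_T}\overline S:Dw_\delta+\int_{Q_T}S(Dw_\delta):D(u-w_\delta)+\omega(\delta).
\]
The right-hand side tends to $\int_{Q_T}\overline S:Du$ as $\delta\to0$. For $A\in L^\infty(Q_T;\Sy)$ we have $S^n(A)\to S(A)$ in $L^2$. So monotonicity yields $\int_{Q_T}(\overline S-S(A)):(Du-A)\ge0$. Taking $A=Du\pm\eps A'$ and letting $\eps\to0$, as in Minty's lemma, we obtain $\overline S=S(Du)$.

{\bf Step 4:} The multiplier.

Along a subsequence, $\Lambda_n$ converges weakly-$*$ to a matrix-valued measure $\Lambda$ on $\overline Q_T$. Write $\Lambda=Z\lambda$, with $\lambda=|\Lambda|/G$ and $|Z|=G$. By lower semicontinuity, the last bound in \eqref{key} gives
\[
\int_{\overline Q_T}\big(G^2-Z:Dw_\delta\big)\,d\lambda\le\omega(\delta).
\]
Together with Lemma \ref{reg} i), this implies
\begin{equation}\label{Z}
\int_{\overline Q_T}|Z-Dw_\delta|^2\,d\lambda=\int_{\overline Q_T}\Big(2\big(G^2-Z:Dw_\delta\big)+|Dw_\delta|^2-G^2\Big)\,d\lambda\le\omega(\delta).
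\end{equation}
Since $Dw_\delta=0$ on $\partial\Omega\times[0,T]$ and $|Z|\ge g_*$, the measure $\lambda$ vanishes on this set.

By Steps 2 and 3, including \eqref{cap}, we can pass to the limit in \eqref{momn} at $t=T$:
\begin{equation}\label{momT}
\II_T(\rho,u,u_0;v)+\int_{Q_T}S(Du):Dv+\int_{\overline Q_T}Z:Dv\,d\lambda+\int_0^T\TT(v)=0,\qquad v\in\YY.
\end{equation}
Given $t_0\in[0,T]$, take $v(t)=(1-|t-t_0|/\eps)^+w_\delta(t_0)$ and let $\eps\to0$. The term $\II_T$ tends to zero, because $\rho u\in C([0,T];L^2)$ has the initial value $\rho^0u_0$. We are left with $\int_{\overline\Omega\times\{t_0\}}Z:Dw_\delta\,d\lambda=0$. Letting $\delta\to0$ and using \eqref{Z}, we get $\lambda(\overline\Omega\times\{t_0\})=0$.

So $\lambda$ is concentrated on $Q_T$. By \eqref{Z}, Lemma \ref{reg} ii) and dominated convergence, $Du^\delta\to Z$ in $L^2(\lambda)$. This is ii) of Definition \ref{weak}, with $\overline{Du}=Z$. Multiplying $v$ in \eqref{momT} by cut-off functions of time, we obtain \eqref{mom} for every $t$.

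{\bf Step 5:} The energy equality.

Let $t\in\Theta$. By monotonicity and Step 3, and by (A2), respectively,
\[
\liminf_n\int_{Q_t}S^n(Du_n):Du_n\ge\int_{Q_t}S(Du):Du,\qquad\liminf_n\int_{Q_t}e_n\ge\int_{Q_t}G\,d|\Lambda|=\int_{Q_t}G^2\,d\lambda.
\]
By Step 2, the other terms of \eqref{enn} converge. So the left-hand side of \eqref{energy} is nonpositive on $\Theta$, and then for all $t$, since it is continuous in $t$.

Conversely, \eqref{relative} and Lemma \ref{reg} i)--iii) give $\KK_t(\rho,u,u_0)\ge\II_t(\rho,u,u_0;w_\delta)-\omega(\delta)$. By \eqref{mom}, this means that
\[
\KK_t(\rho,u,u_0)+\int_0^t\TT(w_\delta)+\int_{Q_t}S(Du):Dw_\delta+\int_{Q_t}Z:Dw_\delta\,d\lambda\ge-\omega(\delta).
\]
Let $\delta\to0$. By Lemma \ref{reg} ii) and iv) and by \eqref{Z}, the left-hand side converges to that of \eqref{energy}, which is therefore also nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
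Apply Proposition \ref{main} to the field given by Proposition \ref{galerkin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Propositions \ref{varapprox} and \ref{main} give the weak solution and the convergences along a subsequence. Along that subsequence, by lower semicontinuity of the perimeter, for a.e. $t$,
\[
\Hd(\Gamma(t))\le\liminf_n|\nabla\chi^n(t)|(\Omega)\le\limsup_n|\nabla\chi^n(t)|(\Omega)\le\lim_n\|V_t^n\|=\Hd(\Gamma(t)).
\]
So \eqref{nodefect} holds along it, by dominated convergence. The argument applies to every subsequence of the given sequence, and therefore \eqref{nodefect} holds for the whole sequence.
\end{proof}

\end{document}
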